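\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\m}{\overline{m}}
\newcommand{\um}{\underline{m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\hB}{\widehat{\mathcal B}}

\begin{document}

\title[Crossing Characteristic Exponents]
{Sharp Decompositions for Uniformly Degenerate Elliptic Equations
with Crossing Characteristic Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose bounded solutions of uniformly degenerate elliptic equations with
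$C^{k,\alpha}$ coefficients into a $C^{k,\alpha}$ function and finitely many
explicit singular terms. The positive characteristic exponent may pass through
integers and through $k+\alpha$. We obtain the endpoint regularity of the factors
and determine exactly which boundary functions occur as obstructions to
$C^{k,\alpha}$ regularity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Minimal graphs in hyperbolic space, the Loewner--Nirenberg problem, and
conformally compact Einstein metrics all lead to elliptic equations whose
principal part vanishes to second order on the boundary. Lin \cite{Lin} asked
precisely how much regularity the solutions of such equations lose there. Graham
and Lee \cite{GL} developed a theory in weighted H\"older spaces. For constant
characteristic exponents, boundary expansions are due to Mazzeo \cite{Maz} in the
smooth category; see \cite{AC} for finite differentiability. The present paper
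answers Lin's question for scalar linear equations in H\"older spaces when the
positive exponent is a function with unrestricted values.

Let $\Omega\subset\mathbb R^n$ be a bounded $C^1$ domain with inner unit normal
$\nu$. Fix a {\it defining function} $\rho\in C^1(\bar\Omega)$, so that $\rho>0$
in $\Omega$, while $\rho=0$ and $\nabla\rho=\nu$ on $\partial\Omega$. We study
\begin{equation}\label{eq-main}
Lu=\rho^2a_{ij}\partial_{ij}u+\rho b_i\partial_iu+cu=f,
\end{equation}
where $(a_{ij})$ is symmetric and $(a_{ij})\ge\lambda I$ for a constant
$\lambda>0$. The {\it characteristic exponents} are the roots of
$$P(\mu)=\mu(\mu-1)a_{ij}\nu_i\nu_j+\mu b_i\nu_i+c\quad\text{on }\partial\Omega.$$
When $c<0$ on $\partial\Omega$, they are two functions $\um<0<\m$.

Suppose $f\in C^{k,\alpha}$. Han and Xie \cite{HX1} showed that
$u\in C^{k,\alpha}$ up to the boundary if $\m>k+\alpha$. The work closest to ours
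is their sequel \cite{HX2}. With $\gamma=\m-[\m]$, its Theorem 3.2 gives a finite
decomposition
\begin{equation}\label{eq-HX}
u=v+\sum_jw_j\rho^\gamma(\log\rho)^j,
\end{equation}
in which $v\in C^{k,\alpha}$ and $w_j$ has any H\"older regularity strictly below
$k+\alpha-\gamma$. That theorem assumes that $\m$ never equals an integer, and that
either $\gamma>\alpha$ everywhere, or $\gamma<\alpha$ and $\m>1$ everywhere. It
also requires $C^{k+1,\alpha}$ coefficients and $\rho\in C^{k+2,\alpha}$, with a
further condition on $\rho\nabla^{k+3}\rho$.

We improve this result in four ways.
\begin{enumerate}
\item All restrictions on the values of $\m$ are removed.
\item The factors $w_j$ have the endpoint regularity $k+\alpha-\gamma$, point by
point. At integer values of $\m$ one logarithm is lost, and this is unavoidable.
\item The coefficients need only be $C^{k,\alpha}$. The boundary and $\rho$ need
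only be $C^{k+1,\alpha}$, and even $C^{k,\alpha}$ suffices if $\m>1$ and $k\ge1$.
\item Where $\m<k+\alpha$, a single boundary function obstructs the $C^{k,\alpha}$
regularity of $u$. It ranges over exactly the H\"older--Zygmund space of variable
order $k+\alpha-\m$, with no loss at the integers.
\end{enumerate}

Several of our tools have earlier sources. Divided differences of powers describe
crossing exponents along edges in the work of Costabel and Dauge \cite{CD} and of
Maz'ya and Rossmann \cite{MR}. See also \cite{SV} for branching asymptotics of
smooth edge operators and \cite{Man} for holomorphic Fuchsian equations. Sobolev
trace spaces of variable order appear in the work of Krainer and Mendoza
\cite{KM}. Proving tangential regularity first and then integrating an ODE in the
normal variable is the approach of \cite{Lin,HX2}. To avoid losses, we keep the
coefficients of the expansion as functions of all variables, controlled through
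their high derivatives. Each logarithm caused by the variation of $\m$ then comes
with a small gain of regularity, which absorbs it.

Section \ref{sec-results} contains the statements. In Section \ref{sec-flat}, we
regularize the equation and flatten the boundary. The main estimate is proved in
Section \ref{sec-singular}. We derive the decompositions in Section
\ref{sec-decomp} and study the obstruction in Section \ref{sec-obstruction}.
Section \ref{sec-app} collects three calculus lemmas.

\section{Crossing Characteristic Exponents}\label{sec-results}

For $j\ge0$ and $t>0$, set
$$E_j(\gamma,t)=\int_1^t\tau^{\gamma-1}(\log\tau)^j\,d\tau
=\partial_\gamma^j\Big(\frac{t^\gamma-1}{\gamma}\Big).$$
These functions are entire in $\gamma$, and $E_0(0,t)=\log t$. An example shows
why they are needed.

\begin{example}
In the half space $\{(x',t):t>0\}$, let
$L=(t\partial_t+1)(t\partial_t-N-x_1)+t^2\Delta_{x'}$ for an integer $N\ge1$. Near
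the origin, $\m=N+x_1$, and $u=t^NE_0(x_1,t)$ satisfies
$$Lu=(N+1)t^N+t^{N+2}E_2(x_1,t)\in C^{N+1,\alpha}.$$
For $x_1\neq0$, we have $u=-t^N/x_1+t^{\m}/x_1$, as in \eqref{eq-HX}. Both parts
blow up as $x_1\to0$.
\end{example}

Fix $x_0\in\partial\Omega$ and write $\Omega_R=\Omega\cap B_R(x_0)$ and
$\Gamma_R=\partial\Omega\cap B_R(x_0)$. Throughout, $k\ge0$ is an integer,
$\alpha\in(0,1)$, and
$$s=k+\alpha.$$
Our hypothesis is the following.
\begin{itemize}
\item[(A)] $\Gamma_R\in C^{k+1,\alpha}$, $\rho\in C^{k+1,\alpha}(\bar\Omega_R)$,
$a_{ij},b_i,c,f\in C^{k,\alpha}(\bar\Omega_R)$, $c<0$ on $\Gamma_R$, and
$u\in L^\infty(\Omega_R)\cap C^2(\Omega_R)$ solves \eqref{eq-main}.
\end{itemize}
We fix any $C^{k,\alpha}$ extension of $\m$ to $\Omega_R\cup\Gamma_R$, and put
$K=|u|_{L^\infty(\Omega_R)}+|f|_{C^{k,\alpha}(\bar\Omega_R)}$.

\begin{theorem}\label{thm-decomp}
Assume {\rm(A)}. Let $N\in\{0,\dots,k\}$ be such that $\gamma=\m-N$ satisfies
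$|\gamma|<1$ on $\Gamma_R$, and set
$$H=1+|E_0(-\gamma,\rho)|.$$
Then, for any $r\in(0,R)$,
\begin{equation}\label{eq-decomp}
u=v+\sum_{j=0}^{k-N}w_j\rho^\gamma(\log\rho)^j
+\sum_{j=0}^{k-N}z_jE_j(\gamma,\rho)\quad\text{in }\Omega_r,
\end{equation}
where $v,z_j\in C^{k,\alpha}(\bar\Omega_r)$ have norms at most $CK$,
$w_j\in C^\infty(\Omega_r)$, and
\begin{gather}
|z_j|\le CK\rho^{N+j},\qquad |w_j|\le CK\rho^{N+j}H,\label{eq-vanish}\\
|D^iw_j|\le C_iK\rho^{s-i}H\quad\text{for every }i\ge k+1.\label{eq-w}
\end{gather}
The constants depend only on $n,k,\alpha,\lambda,r,R,\Omega,\um,\m$, the norms of
$\rho$ and of the coefficients in {\rm(A)}, and $i$. If $\gamma$ has no zero on
$\Gamma_R$, then all $z_j$ vanish. If $\gamma>\alpha$ on $\Gamma_R$, then also
$w_{k-N}=0$.
\end{theorem}

The condition on $N$ only localizes the statement. With $N=[\m(y)]$, it holds near
any boundary point $y$ with $\m(y)<k+1$. Near the remaining points,
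$u\in C^{k,\alpha}$, as the proof also shows.

Suppose $\gamma\le\gamma_*$ on $\Gamma_R$ for a constant $\gamma_*\in(0,1)$. Then
$H\le C\rho^{-\gamma_*}$, and \eqref{eq-w} gives, up to the boundary,
$$w_j\in C^{k,\alpha-\gamma_*}\ \text{ if }\gamma_*<\alpha,\qquad
w_j\in C^{k-1,1+\alpha-\gamma_*}\ \text{ if }\gamma_*>\alpha,\ k\ge1.$$
By \eqref{eq-vanish}, $\partial_\nu^iw_j=0$ on $\Gamma_r$ for $i<N+j$. For
$0<\gamma<1$, we thus recover \eqref{eq-HX} with the endpoint H\"older indices.

\begin{theorem}\label{thm-rough}
Suppose $k\ge1$ and $\m>1$ on $\Gamma_R$. Then Theorem \ref{thm-decomp} remains
true if $\Gamma_R$ and $\rho$ are only $C^{k,\alpha}$, provided that $\m$ is
extended smoothly to $\Omega_R$ with $|D^i\m|\le C_i(1+\rho^{s-1-i})$ for all $i$.
\end{theorem}

Here $\m\in C^{k-1,\alpha}(\Gamma_R)$, and Whitney's extension has the required
bounds locally. We do not determine the least admissible regularity of the
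boundary when $\m\le1$.

We turn to the obstruction. Let $\sigma$ be a H\"older continuous function on
$\Gamma_R$ with values in $(0,k+1)$. We write $\psi\in C_*^{\sigma}(\Gamma_R)$ if,
in graph coordinates $x'$ and locally uniformly in $y'$,
\begin{equation}\label{eq-Zyg}
\inf_{\deg p\le k}\ \sup_{|x'-y'|\le\tau}|\psi(x')-p(x')|\le C\tau^{\sigma(y')}
\quad\text{for small }\tau>0,
\end{equation}
where $p$ runs over polynomials. For constant $\sigma$, this is the H\"older class
if $\sigma\notin\mathbb Z$ and the Zygmund class if $\sigma\in\mathbb Z$.

\begin{theorem}\label{thm-obstruction}
Assume {\rm(A)} and $\m<s$ on $\Gamma_R$.

{\rm(i)} The limit
$$\psi(y)=\lim_{\tau\to0^+}\tau^{k+1-\m(y)}\frac{d^{k+1}}{d\tau^{k+1}}u(y+\tau\nu(y))$$
exists for every $y\in\Gamma_R$, and $\psi\in C_*^{s-\m}(\Gamma_R)$. In the setting
of Theorem \ref{thm-decomp},
\begin{equation}\label{eq-psi}
\psi=\Pi_k\lim_{\rho\to0}\frac{\gamma w_0+z_0}{\rho^N}\quad\text{on }\Gamma_r,
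\qquad\Pi_k=\prod_{0\le l\le k,\ l\ne N}(\m-l)\neq0.
\end{equation}

{\rm(ii)} We have $u\in C^{k,\alpha}(\bar\Omega_r)$ for all $r<R$ if and only if
$\psi=0$ on $\Gamma_R$.

{\rm(iii)} For the given operator $L$, every compactly supported
$\psi\in C_*^{s-\m}(\Gamma_R)$ arises from some $u$ and $f$ as in {\rm(A)}.
\end{theorem}

If $0<\gamma<1$ and $\m<s$, the coefficient of $\rho^{\m}$ in $u$ is therefore
locally an arbitrary element of $C_*^{s-\m}$. Hence the order $s-\gamma$ in
\eqref{eq-w} cannot be raised for any operator. If $\gamma\equiv0$, then
$H=1+|\log\rho|$, and this is sharp too.

\begin{example}
Let $n=2$ and $L=t^2\Delta+t\partial_t-1$ in $\{(x,t):t>0\}$, so that $\m=1$. Take
$\eta\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, put $\phi=\eta(t)t\log t$,
and set
$$u=\sum_{p\ge1}2^{-p(1+\alpha)}\cos(2^px)\phi(2^pt).$$
Then $Lu$ is the same series with $\phi$ replaced by a compactly supported $C^2$
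function, equal to $2t-t^3\log t$ near $0$. Its $p$th term has $C^i$ norm
$O(2^{p(i-1-\alpha)})$ for $i\le2$, so $Lu\in C^{1,\alpha}$. Moreover,
$$u=A(x)t\log t+B(x)t+o(t),\qquad B(x)=\log2\sum_{p\ge1}p\,2^{-p\alpha}\cos(2^px),$$
and $B(0)-B(2^{-p})\ge C^{-1}p\,2^{-p\alpha}$. Any decomposition \eqref{eq-decomp}
with $k=N=1$ has $B=\partial_t(v+w_0)(\cdot,0)$. Thus $H$ cannot be replaced by
$o(|\log\rho|)$ in \eqref{eq-w}.
\end{example}

As a consequence of Theorem \ref{thm-obstruction}, we also obtain a version of
\cite[Theorem 3.3]{HX2} that holds across the integers.

\begin{theorem}\label{thm-smooth}
Assume {\rm(A)}, with $\Gamma_R,\rho,a_{ij},b_i,c,f$ and the extension of $\m$
smooth. Let $N\ge0$ be an integer such that $\gamma=\m-N$ satisfies $|\gamma|<1$ on
$\Gamma_R$. Then, for any $r\in(0,R)$, there are $v,z_j\in C^\infty(\bar\Omega_r)$
such that
$$u=v+\sum_{j=0}^\infty z_j\rho^{N+j}E_j(\gamma,\rho)\quad\text{in }\Omega_r.$$
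For each $l\ge0$, the series of the terms with $N+j>l$ converges absolutely in
$C^l(\bar\Omega_r)$. The solution is smooth up to $\Gamma_r$ if and only if $z_0=0$
on $\Gamma_r$.
\end{theorem}

\section{Reduction to a Flat Boundary}\label{sec-flat}

Write $x=(x',t)$, $D'=D_{x'}$, and
$$\theta=t\partial_t,\qquad Q_M=t^M\partial_t^M=\theta(\theta-1)\cdots(\theta-M+1).$$
We work in $G=[-\delta,\delta]^{n-1}\times(0,\delta]$, where $\delta\le1/2$ will be
decreased finitely many times. Note that $G$ contains its top and its sides.

\begin{definition}
A {\it weight} is a positive continuous function $\omega$ on $G$ such that
$\omega(\bar x)$ and $\omega(x)$ are uniformly comparable for $|\bar x-x|\le t/2$.
It {\it has order} $q\in\mathbb R$ if
$$\omega(x',\tau)\le C(\tau/t)^q\omega(x',t)\quad\text{for }t\le\tau.$$
We denote by $\cO(\omega)$ the space of $w\in C^\infty(G)$ with
$|D^iw|\le C_it^{-i}\omega$ for all $i\ge0$. We denote by $\cS(\omega)$ the larger
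space where this is required only for all sufficiently large $i$.
\end{definition}

Every weight has some order, and then every larger order. If $\sigma$ is H\"older
continuous on $\bar G$, then $t^\sigma$ is comparable to $t^{\sigma(x',0)}$ and is
a weight of order $\max\sigma$. We abbreviate $\cO^\sigma=\cO(t^\sigma)$ and
$\cS^\sigma=\cS(t^\sigma)$. Clearly, $D\cS(\omega)\subset\cS(\omega/t)$ and
$t\cS(\omega)\subset\cS(t\omega)$. For integers $p\ge0$, put
$$\cT_p=t^p\cS^{s-p}.$$
Lemmas \ref{lem-int} and \ref{lem-prod} give $\cT_0=\cS^s\subset C^{k,\alpha}(\bar G)$
and
\begin{equation}\label{eq-T}
\begin{gathered}
\cT_{p+1}\subset\cT_p\subset\cO(t^p+t^s),\qquad\cT_p\cT_l\subset\cT_{p+l},\\
tD'\cT_p\subset\cT_{p+1},\qquad(\theta-p)\cT_p\subset\cT_{p+1}.
\end{gathered}
\end{equation}

In $\Omega$, let $d$ be the distance to the boundary. We write $g=O_l(\omega)$ if
the $C^{l,\alpha}$ norm of $g$ on $B_{d(x)/2}(x)$, rescaled to unit size, is at
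most $C\omega(x)$. A function that is $O_k(\rho^s)$ is $C^{k,\alpha}$ up to the
boundary. We use the classical Schauder theory \cite[Chapter 6]{GT} on such
rescaled balls, where $L$ is uniformly elliptic.

\begin{lemma}\label{lem-reg}
Assume {\rm(A)} and let $y\in\Gamma_R$, with $y=0$ and $\nu(y)=e_n$ after a rigid
motion. Near $y$, there are a $C^{k+1,\alpha}$ defining function $\tilde\rho$,
smooth in $\Omega$, an operator $\tilde L$, and a function $\tilde u$ such that, in
the coordinates $(x',t)=(x',\tilde\rho(x))$, the following hold.

{\rm(i)} $\rho/\tilde\rho-1=O_{k+1}(\rho^s)$, $u-\tilde u=O_{k+2}(\rho^s)$, and
$(L-\tilde L)w=O_k(\rho^s)$ for all $w\in\cO^0$.

{\rm(ii)} $\tilde L$ has the form \eqref{eq-main} with defining function $t$,
coefficients in $\cS^s$, and the same characteristic exponents as $L$. Moreover,
$\tilde u\in\cO^0$ and $\tilde L\tilde u\in\cS^s$.

{\rm(iii)} $\cS^s$ contains the components of $\nabla\tilde\rho$ and all smooth
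functions of the original variables. Every $C^{k,\alpha}$ function differs from an
element of $\cS^s$ by $O_k(\rho^s)$.
\end{lemma}

\begin{proof}
We use Whitney's construction \cite[Chapter VI]{St}. Cover $\Omega$ by balls $B$
with centers $x_B$ and radii $d(x_B)/20$, such that the balls $4B$ have bounded
overlap. Take a partition of unity $\chi_B\in C_c^\infty(B)$ with
$|D^i\chi_B|\le C_id^{-i}$. For $g\in C^{k,\alpha}$, let $T_B$ be its Taylor
polynomial of degree $k$ at $x_B$, and put $\tilde g=\sum\chi_BT_B$. If $B'$ meets
$B$, then $|D^i(T_{B'}-T_B)|\le C_id^{s-i}$ on $B$. Hence $g-\tilde g=O_k(\rho^s)$
and
\begin{equation}\label{eq-Wh}
|D^i\tilde g|\le C_i(1+d^{s-i})\quad\text{for all }i\ge0.
\end{equation}
Apply this to $a_{ij},b_i,c,f$, and to $\rho$ with $k+1$ in place of $k$. Set
$\tilde L=\tilde\rho^2\tilde a_{ij}\partial_{ij}+\tilde\rho\tilde b_i\partial_i+\tilde c$.
Then $(L-\tilde L)w=O_k(\rho^s)$ whenever $w=O_{k+2}(1)$. By interior estimates this
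applies to $u$, so $F=\tilde Lu-\tilde f=O_k(\rho^s)$.

Since $\tilde c<0$ near $y$, we can solve $\tilde Le_B=\chi_BF$ in $4B$ with zero
boundary values. The rescaled $C^{k+2,\alpha}$ norm of $e_B$ is $O(d^s)$. On
$3B\setminus2B$, where the equation is homogeneous, $|D^ie_B|\le C_id^{s-i}$ for
all $i$. Take standard cutoffs $\zeta_B\in C_c^\infty(3B)$ equal to $1$ on $2B$,
and set $\tilde u=u-\sum\zeta_Be_B$. Then (i) holds, and
$$\tilde L\tilde u=\tilde f-\sum[\tilde L,\zeta_B]e_B$$
obeys the bounds \eqref{eq-Wh}.

The functions obeying \eqref{eq-Wh} form an algebra, closed under smooth
composition, which contains $\nabla\tilde\rho$ and $\tilde\rho\nabla^2\tilde\rho$.
It therefore contains the coefficients of the new coordinate vector fields and the
coefficients of $\tilde L$ in the new coordinates. By the Leibniz rule and
$$(1+d^{s-i})(1+d^{s-l})\le C(1+d^{s-i-l}),$$
the bounds \eqref{eq-Wh} persist in these coordinates. The characteristic
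polynomial is unchanged, since $\tilde\rho\nabla^2\tilde\rho$ vanishes on the
boundary. Finally, $\tilde u$ is bounded and $\tilde L\tilde u\in\cO^0$, so
$\tilde u\in\cO^0$ by interior estimates.
\end{proof}

To return to the original variables, we use a consequence of (iii) and Lemma
\ref{lem-prod}. If $\nabla$ is the original gradient and $\omega$ has order $s+1$,
then
\begin{equation}\label{eq-back}
\nabla^i\cS(\omega)\subset\cS(t^{-i}\omega).
\end{equation}

In $G$, we divide the equation by the coefficient of $t^2\partial_t^2$ and drop the
tildes. Thus $u\in\cO^0$, $Lu=f\in\cS^s$, and $c\le-c_0<0$. By (iii), we may take
$\um,\m\in\cS^s$. Put
$$P_i=(\theta-i-\um)(\theta-i-\m).$$
The coefficients of $\theta$ and $1$ in $L-P_0$ lie in $\cS^s$ and vanish at $t=0$.
By Lemma \ref{lem-int}(iii),
\begin{equation}\label{eq-L}
L=P_0+\sum_{l+|\beta|\le2}A_{l\beta}\,t^{|\beta|}\theta^lD_{x'}^\beta,
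\qquad A_{l\beta}\in\cT_0,\quad A_{l0}\in\cT_1.
\end{equation}

The next lemma is a form of the tangential regularity in \cite[Theorem 4.3]{HX2}.

\begin{lemma}\label{lem-tan}
After decreasing $\delta$, we have $t^iD'^iu\in\cO(t^i+t^s)$ for all $i\ge0$.
\end{lemma}

\begin{proof}
For small $\mu>0$, we have $Lt^{-\mu}<0$. Let $w$ be bounded and vanish near the
top and sides of $G$. Comparing $\pm w$ with $c_0^{-1}\sup|Lw|+\epsilon t^{-\mu}$
and letting $\epsilon\to0$, we get $\sup|w|\le c_0^{-1}\sup|Lw|$.

Write $\Delta_\xi w=w(x'+\xi,t)-w(x',t)$. Suppose $w\in\cO^0$ and
$|\Delta_\xi Lw|\le C|\xi|^a$, where $0<a\le\min\{1,s\}$. For a smooth cutoff
$\zeta$ vanishing near the top and sides, $[L,\zeta]w\in\cO^1$ is Lipschitz. The
coefficients of $L$ are H\"older continuous with exponent $a$, so
$|L\Delta_\xi(\zeta w)|\le C|\xi|^a$. The preceding bound and interior estimates
give, in a smaller box,
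\begin{equation}\label{eq-diff}
|\Delta_\xi w|+t|D\Delta_\xi w|\le C|\xi|^a.
\end{equation}

Assume $i\le k$ and $D'^lu\in\cO^0$ for $l\le i$, and put $w=D'^iu$. Then
$Lw-D'^if$ is a sum of products of tangential derivatives of the coefficients, of
order at most $i$, with functions $t^pD^pD'^lu$, where $p\le2$ and $l<i$. The
latter are bounded and Lipschitz in $x'$. So \eqref{eq-diff} holds with $a=1$ if
$i<k$, and with $a=\alpha$ if $i=k$.

In the first case, $D'^{i+1}u$ is bounded and $LD'^{i+1}u\in\cO^0$. Hence
$D'^{i+1}u\in\cO^0$, which continues the induction. In the second case, we take
$|\xi|=t$ in
$$\xi\cdot D'w=\Delta_\xi w-\int_0^1\xi\cdot\Delta_{\tau\xi}D'w\,d\tau$$
and get $|D'^{k+1}u|\le Ct^{\alpha-1}$. Since $LD'^{k+1}u\in\cO^{\alpha-1}$,
interior estimates give $D'^{k+1}u\in\cO^{\alpha-1}$. This covers all $i\ge k+1$.
\end{proof}

\section{Singular Terms}\label{sec-singular}

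Fix a constant $\kappa$ with
$$0<4\kappa<\min\{\alpha,\,1-\alpha,\,\m,\,-\um\}\quad\text{on }\bar G,$$
and a weight $h$ with
\begin{equation}\label{eq-h}
C^{-1}h(x',\tau)\le h(x',t)\le C(\tau/t)^\kappa h(x',\tau)\quad\text{for }t\le\tau.
\end{equation}
In particular, $C^{-1}\le h\le Ct^{-\kappa}$. The basic case is $h=1$.

\begin{definition}\label{def-term}
Let $\sigma\le s$ be a constant. A {\it $\sigma$-term} of {\it level} $l$ and
{\it degree} $j$, where $0\le j\le l$, is a function
$$g=t^{\m+l}(\log t)^jw,\qquad w\in\cS(t^{\sigma-\m-l}h).$$
It is {\it strong} if $w\in\cS(t^{\sigma+\kappa-\m-l}h)$. We require all terms of
degree $j\ge1$ to be strong. Let $\cA_i^\sigma$ be the space of finite sums of
$\sigma$-terms of level at least $i$. Let $\cB_i^\sigma$ be spanned by
$\cA_{i+1}^\sigma$ and the strong $\sigma$-terms of level $i$ and degree less than
$i$.
\end{definition}

Thus $\cA_{i+1}^\sigma\subset\cB_i^\sigma\subset\cA_i^\sigma\subset\cA_i^{\sigma-\kappa}$.

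\begin{lemma}\label{lem-rules}
{\rm(i)} For any $\epsilon>0$,
$$\cO(t^\sigma h)\subset\cA_i^\sigma\subset\cO(t^{\min\{\sigma,\m+i\}-\epsilon}h).$$
The first inclusion is an equality for $i\ge k+1$.

{\rm(ii)} For $p\ge1$, we have $\cT_p\cA_i^{\sigma-\kappa}\subset\cB_{i+p}^\sigma$ and
$(\log t)\cT_p\cA_i^{\sigma-\kappa}\subset\cA_{i+p}^\sigma$.

{\rm(iii)} $\cA_i^\sigma$ and $\cB_i^\sigma$ are stable under $\theta$ and $\cT_0$,
and $tD'\cA_i^\sigma\subset\cA_{i+1}^\sigma$.

{\rm(iv)} On $\cA_i^\sigma/\cA_{i+1}^\sigma$, the operator $\theta$ commutes with
$\cT_0$, and $(\theta-\m-i)^{i+1}=0$.

{\rm(v)} The range of $\theta-\m-i$ on this quotient is $\cB_i^\sigma/\cA_{i+1}^\sigma$.
\end{lemma}

\begin{proof}
An element of $\cO(t^\sigma h)$ is a term of degree $0$ and of any level. By
\eqref{eq-Taylor}, the factor $w$ of a term of level $l$ lies in
$\cO((1+t^{\sigma-\m-l})h|\log t|)$. This proves both inclusions in (i). If
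$l\ge k+1$, the two weights in Definition \ref{def-term} have negative order. Then
$\cS$ can be replaced by $\cO$ there, and the extra factor $t^\kappa$ of a strong
term absorbs its logarithms.

In all cases these weights have order $s-2\kappa$. By Lemma \ref{lem-prod},
multiplication by $\cT_0$ preserves each type of term. By the same lemma with
$\epsilon=2\kappa$, multiplication by $\cT_p$, $p\ge1$, sends a
$(\sigma-\kappa)$-term of level $l$ to a strong $\sigma$-term of level $l+p$ and
degree $j\le l<l+p$. This proves (ii).

Finally,
\begin{align*}
tD'g&=t^{\m+l+1}(\log t)^jD'w+(tD'\m)(\log t)g,\\
(\theta-\m-l)g-jt^{\m+l}(\log t)^{j-1}w
&=t^{\m+l+1}(\log t)^j\partial_tw+(\theta\m)(\log t)g.
\end{align*}
Since $tD\m\in\cT_1$, both right-hand sides lie in $\cA_{l+1}^\sigma$. Also,
$[\theta,a]=\theta a\in\cT_1$ for $a\in\cT_0$. This proves (iii)--(v).
\end{proof}

We will use the following fact several times. Suppose that $\theta$ acts
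$\cT_0$-linearly on a $\cT_0$-module and that $\prod_l(\theta-\mu_l)=0$ there, with
$\mu_l\in\cT_0$. If $\mu\in\cT_0$ and no $\mu-\mu_l$ has a zero on $\bar G$, then
$\theta-\mu$ is invertible, and its inverse is a polynomial in $\theta$ over
$\cT_0$. This follows on dividing the polynomial $\prod_l(X-\mu_l)$ by $X-\mu$.

\begin{lemma}\label{lem-ODE}
Let $0\le i<\sigma\le s$. If $U\in\cA_i^{\sigma-\kappa}$ and $P_iU\in\cB_i^\sigma$,
then $U\in\cA_i^\sigma$.
\end{lemma}

\begin{proof}
Consider the composition
\begin{align*}
I&=t^{\um+i}\circ\theta\circ t^{\m-\um}\circ\theta\circ t^{-\m-i}\\
&=\big(\theta-i-\um-(\theta\um)\log t\big)\big(\theta-i-\m-(\theta\m)\log t\big).
\end{align*}
By Lemma \ref{lem-rules}, $I-P_i$ maps $\cA_l^{\sigma-\kappa}$ into
$\cA_{l+1}^\sigma$ for every $l$. So $IU\in\cB_i^\sigma$, and $I$ acts as $P_i$ on
$\cA_l^\sigma/\cA_{l+1}^\sigma$. This action is bijective for $l>i$, and it has
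range $\cB_i^\sigma/\cA_{i+1}^\sigma$ for $l=i$. Solving successively at the levels
$i,\dots,k$, we find $U_0\in\cA_i^\sigma$ such that $V=U-U_0$ satisfies
$IV\in\cA_{k+1}^\sigma=\cO(t^\sigma h)$.

Put $Y=t^{\m-\um}\theta(t^{-\m-i}V)$. Then
$t^{\um+i}Y\in\cA_i^{\sigma-\kappa}\subset\cO^{i-3\kappa}$, so $Y\to0$ as $t\to0$.
Moreover, $\theta Y\in\cO(\omega)$ with $\omega=t^{\sigma-i-\um}h$. Since
$\sigma-i-\um>4\kappa$, \eqref{eq-h} gives $\int_0^t\omega\,d\tau/\tau\le C\omega$.
Lemma \ref{lem-int}(ii) yields $Y\in\cO(\omega)$, that is,
$$\theta(t^{-\m-i}V)\in\cO(t^{\sigma-\m-i}h).$$
By Lemma \ref{lem-int}(i), $t^{-\m-i}V\in\cS(t^{\sigma-\m-i}h)$. Thus $V$ is a
$\sigma$-term of level $i$ and degree $0$.
\end{proof}

The sign of $\sigma-\m-i$ plays no role in the last step. This is why $\m$ may
cross $s$.

To treat integer values of $\m$ without loss, we also need a variant that
disregards polynomials in $t$. {\it For $h=1$}, let $\hA_i^\sigma$ consist of all
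$g\in\cO^0$ such that $Q_Mg\in\cA_i^\sigma$ for some $M$, and hence for all larger
$M$. Define $\hB_i^\sigma$ likewise. By Lemma \ref{lem-int}(i), $\hA_i^\sigma$
contains $\cS^s$ and $\cO^0\cap\cO^\sigma$, and
\begin{equation}\label{eq-top}
\hA_{k+1}^s=\cS^s.
\end{equation}

\begin{lemma}\label{lem-hat}
The first inclusion of Lemma \ref{lem-rules}{\rm(ii)}, Lemma
\ref{lem-rules}{\rm(iii)} and {\rm(iv)}, and Lemma \ref{lem-ODE} hold with
$\hA,\hB$ in place of $\cA,\cB$.
\end{lemma}

\begin{proof}
We have $Q_M\theta=\theta Q_M$ and $Q_M(tD'g)=tD'(Q_M+MQ_{M-1})g$. If $a\in\cT_p$,
then $Q_la\in\cT_{\max\{p,l\}}$, which lies in $\cO^s$ for $l>k$. So, for
$g\in\cO^0$ and $M>k$,
$$Q_M(ag)-aQ_Mg-\sum_{l=1}^k\binom Ml(Q_la)(Q_{M-l}g)\in\cO^s.$$
Let $g\in\hA_i^{\sigma-\kappa}$ and let $M$ be large. Lemma \ref{lem-rules}(ii)
gives $Q_M(ag)\in\cB_{i+p}^\sigma$ if $p\ge1$, and
$Q_M(ag)-aQ_Mg\in\cA_{i+1}^\sigma$ for every $p\ge0$. In particular, modulo
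$\cA_{i+1}^\sigma$, the operator $Q_M$ commutes on $g$ with any given polynomial in
$\theta$ over $\cT_0$, such as $P_i$. Each assertion now follows by applying the
original one to $Q_Mg$.
\end{proof}

\begin{theorem}\label{thm-key}
Suppose $U\in\cO^0$ satisfies
\begin{equation}\label{eq-tan}
t^iD'^iU\in\cO(t^i+t^sh)\quad\text{for all }i\ge0.
\end{equation}

{\rm(i)} If $LU\in\cO(t^sh)$, then $U\in\cA_0^s$.

{\rm(ii)} If $h=1$ and $LU\in\cS^s$, then $U\in\hA_0^s$.
\end{theorem}

\begin{proof}
(i) We have $U\in\cA_0^\sigma$ for $\sigma\le0$. It suffices to show that
$U\in\cA_0^{\sigma-\kappa}$ implies $U\in\cA_0^\sigma$, for any $\sigma\le s$. Put
$U_\beta=t^{|\beta|}D_{x'}^\beta U$, so that $U_\beta\in\cA_{|\beta|}^{\sigma-\kappa}$.
We prove $U_\beta\in\cA_i^\sigma$ by descending induction on $i=|\beta|$.

For $i\ge\sigma$, \eqref{eq-tan} gives $U_\beta\in\cO(t^\sigma h)\subset\cA_i^\sigma$.
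Let $i<\sigma$. By \eqref{eq-L}, \eqref{eq-T}, and the Leibniz rule,
$P_iU_\beta-t^iD_{x'}^\beta LU$ is a finite sum of expressions
$a\,\theta^lU_{\beta'}$ of two kinds:
\begin{itemize}
\item $a\in\cT_0$ and $|\beta'|>i$;
\item $a\in\cT_p$ with $p\ge1$ and $p+|\beta'|\ge i$.
\end{itemize}
Those of the first kind lie in $\cA_{i+1}^\sigma$ by the descending induction.
Those of the second kind lie in $\cB_i^\sigma$ by Lemma \ref{lem-rules}(ii). Also,
$t^iD_{x'}^\beta LU\in\cO(t^sh)\subset\cB_i^\sigma$. Hence
$P_iU_\beta\in\cB_i^\sigma$, and Lemma \ref{lem-ODE} gives $U_\beta\in\cA_i^\sigma$.

(ii) Now $t^iD_{x'}^\beta LU\in\cS^s\subset\hB_i^\sigma$. By Lemma \ref{lem-hat},
the same proof applies with $\hA$ and $\hB$.
\end{proof}

\section{Decompositions of Solutions}\label{sec-decomp}

Let $N$ and $\gamma$ be as in Theorem \ref{thm-decomp}, and let $G$ be a small box
at $y\in\Gamma_R$. We distinguish two cases.

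{\it Case I: $\gamma(y)\ne0$.} We may assume that $\m$ avoids $0,\dots,k$ on
$\bar G$. We take $h=1$.

{\it Case II: $\gamma(y)=0$.} Then $1\le N\le k$, and we may assume
$|\gamma|\le\kappa$ on $\bar G$. We write $E_j=E_j(\gamma,t)$ and take $h=|E_0|$.

In Case II, $h$ is comparable to $h_0(t)=\int_t^1\xi^{\gamma_0-1}d\xi$, where
$\gamma_0=\gamma(x',0)$. For $t\le\tau\le1/2$, we have
$\tau^{\gamma_0}\le Ch_0(\tau)$ and
$0\le h_0(t)-h_0(\tau)\le\kappa^{-1}\tau^{\gamma_0}(\tau/t)^\kappa$. So
\eqref{eq-h} holds. Next,
\begin{equation}\label{eq-E}
\theta E_j=\gamma E_j+jE_{j-1}+(\theta\gamma)E_{j+1},\qquad
tD'E_j=(tD'\gamma)E_{j+1},
\end{equation}
where $jE_{j-1}$ is to be read as $1$ if $j=0$. Since $|E_j|\le|\log t|^jh$ and
$tD\gamma\in\cO^1$, iterating \eqref{eq-E} gives $E_j\in\cO(|\log t|^jh)$.

For $i\ge N$, let $\cP_i$ be spanned by $\cT_i$ and the functions $t^lE_ja$ with
$l\ge i$ and $0\le j\le l-N$, where $a\in\cS^{s-l}$ if $j=0$ and
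$a\in\cS^{s+\kappa-l}$ if $j\ge1$. Neither $s$ nor $s+\kappa$ is an integer, so
\eqref{eq-Taylor} gives
\begin{equation}\label{eq-Psize}
\cP_i\subset\cO(t^{i-\kappa}h+t^sh).
\end{equation}

\begin{lemma}\label{lem-part}
There is $u_*\in\cO^0$ satisfying \eqref{eq-tan} and $Lu_*-f\in\cO(t^sh)$. It has
the form
$$u_*=v_*+\sum_{j=0}^{k-N}z_jE_j,\qquad v_*\in\cS^s.$$
In Case I, all $z_j$ vanish. In Case II, $z_j\in\cT_{N+j}$ and $z_jE_j\in\cP_{N+j}$.
\end{lemma}

\begin{proof}
By \eqref{eq-T} and \eqref{eq-L}, $La-(l-\um)(l-\m)a\in\cT_{l+1}$ for $a\in\cT_l$.
In Case I, we start from $f\in\cT_0$ and remove the error at the levels
$l=0,\dots,k$ in turn. What remains lies in $\cT_{k+1}=\cO^s$.

In Case II, the same procedure leaves an error $t^Na\in\cT_N$. By \eqref{eq-E} and
Lemma \ref{lem-prod}, $\cP_l$ is stable under $\theta$ and $\cT_0$, while $tD'$ and
$\cT_1$ map it into $\cP_{l+1}$. Here the index $j$ increases only through a factor
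$tD\gamma\in\cT_1$. That factor supplies the required gain $\kappa$, because
$\cS^{s-1}\cS^{s-l}\subset\cS^{s+\kappa-l-1}$ for $l\ge1$. So $L$ acts as $P_0$ on
$\cP_l/\cP_{l+1}$, where $\theta$ commutes with $\cT_0$ and
\begin{equation}\label{eq-min}
(\theta-l)(\theta-l-\gamma)^{l+1}=0.
\end{equation}
By \eqref{eq-E},
\begin{equation}\label{eq-res}
L(t^NE_0a)-(N-\um)t^Na\in\cP_{N+1}.
\end{equation}
Since $N-\um>0$, this removes the error at level $N$. For $l>N$, both $l$ and
$l+\gamma$ exceed $\m$, so $P_0$ is invertible on $\cP_l/\cP_{l+1}$. We remove the
errors at the levels $l=N+1,\dots,k$, using at each step only generators of level
$l$. The final error lies in $\cP_{k+1}\subset\cO(t^sh)$.

Lastly, $t^iD'^iu_*$ lies in $\cT_i$ in Case I and in $\cT_i+\cP_{N+i}$ in Case II.
Now \eqref{eq-tan} follows from \eqref{eq-T}, \eqref{eq-Psize}, and the fact that
$N\ge1$ in Case II.
\end{proof}

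\begin{proof}[Proof of Theorem \ref{thm-decomp}]
{\it Step 1: the decomposition in $G$.} By Lemmas \ref{lem-tan} and \ref{lem-part}
and Theorem \ref{thm-key}(i),
\begin{equation}\label{eq-local}
u-u_*\in\cA_0^s.
\end{equation}
The weight $H=1+|E_0(-\gamma,t)|$ has order $0$. The identities
$t^{-\gamma}=1-\gamma E_0(-\gamma,t)$ and $t^{-\gamma}E_0(\gamma,t)=E_0(-\gamma,t)$
give $t^{-\gamma}h\le CH$ in both cases. So each term in \eqref{eq-local} has the
form
$$t^\gamma(\log t)^j\,t^{N+l}w,\qquad w\in\cS(t^{s-N-l}H),$$
with an extra factor $t^\kappa$ in the weight if $j\ge1$.

If $l\le k-N$, then $|w|\le CH$ by \eqref{eq-Taylor}, and we include $t^{N+l}w$ in
$w_j$. If $l>k-N$, the weight has negative order. Then
$t^{N+l}(\log t)^jw\in\cO(t^sH)$, and we include this function in $w_0$. We obtain
\eqref{eq-decomp} and \eqref{eq-vanish} in $G$, with
\begin{equation}\label{eq-classes}
v,z_j\in\cS^s,\qquad w_j\in\cS(t^sH),\qquad t^\gamma w_j\in\cA_0^s\subset\cO^{2\kappa}.
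\end{equation}

If $\gamma>\alpha$, we choose $\kappa<\min(\gamma-\alpha)$. Then
$\cA_{k-N}^s=\cO^s$, as in Lemma \ref{lem-rules}(i). We include all terms of level
at least $k-N$ in $v$ instead, so that $w_{k-N}=0$. The same argument shows that
$u\in\cS^s$ near any point where $\m>s$.

{\it Step 2: the original variables.} We restore the tildes, and write
$\tilde\gamma$ for the regularization of $\gamma$ used in $G$. Both
$\gamma-\tilde\gamma$ and $\log\rho-\log t$ are $O_k(\rho^s)$. Hence the two
versions of $H$ are comparable. The mean value formula in the variables
$(\gamma,\log\rho)$ gives
\begin{align*}
\rho^\gamma(\log\rho)^j-t^{\tilde\gamma}(\log t)^j&=O_k(\rho^{s+\gamma-\kappa}),\\
E_j(\gamma,\rho)-E_j(\tilde\gamma,t)&=O_k(\rho^{s-2\kappa})\quad\text{in Case II}.
\end{align*}
Multiply these by $w_j\in\cO^{2\kappa-\tilde\gamma}$ and $z_j\in\cO^1$,
respectively. The products are $O_k(\rho^s)$, and so is $u-\tilde u$. We add all of
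them to $v$.

Finally, we patch the local decompositions by a finite smooth partition of unity
near $\bar\Omega_r$, putting the interior part of $u$ into $v$. By Lemma
\ref{lem-prod}, the cutoffs preserve the classes in \eqref{eq-classes}. Now
\eqref{eq-back} and Lemma \ref{lem-int}(i) give \eqref{eq-w} and
$v,z_j\in C^{k,\alpha}$. The construction has finitely many steps, each linear in
$(u,f)$ and controlled by the estimates above. Interior estimates control the
derivatives on the top of $G$. Hence all bounds are constant multiples of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rough}]
We work near a boundary point. Let $\tilde\rho$ and $u_0$ be the regularizations of
$\rho$ and $f/c$ by Taylor polynomials of degree $k$. They satisfy \eqref{eq-Wh},
so $\tilde\rho\nabla^2\tilde\rho$ and $\tilde\rho\nabla^2u_0$ are $C^{k-1,\alpha}$
and vanish on the boundary. Also, $\rho/\tilde\rho-1$ and $(f-cu_0)/\tilde\rho$ are
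$O_k(\rho^{s-1})$. Write $u=u_0+\tilde\rho u_1$. Then
$$L_1u_1:=\tilde\rho^{-1}L(\tilde\rho u_1)=\tilde\rho^{-1}(f-Lu_0)\in C^{k-1,\alpha}.$$
The operator $L_1$ has the form \eqref{eq-main}, with $C^{k-1,\alpha}$ coefficients
and characteristic exponents $\um-1<0<\m-1$.

We claim that $u_1$ is bounded. Near the boundary, $L\tilde\rho\le-\tilde\rho/C$
because $P(1)<0$, and $L\tilde\rho^{-\mu}<0$ for small $\mu>0$. For a cutoff
$\zeta$, we have $|L(\zeta(u-u_0))|\le C\rho$, since $u$ and $\rho\nabla u$ are
bounded. Comparison with $A\tilde\rho+\epsilon\tilde\rho^{-\mu}$, for large $A$ and
$\epsilon\to0$, proves the claim.

So (A) holds locally for $u_1$, with $k-1$ in place of $k$. Since $\m>1$, we have
$N\ge1$. Apply the preceding proof with $k-1$, $N-1$, and the same $\gamma$ and
$t=\tilde\rho$. By hypothesis, $\gamma\in\cS^{s-1}$ needs no regularization. Lemma
\ref{lem-reg}(i) then shows that the errors in Step 2 are $O_k(\rho^{s-1})$. The
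other pieces, after multiplication by the cutoffs, lie in $\cS^{s-1}$ or
$\cS(t^{s-1}H)$. Multiplying by $t$, we get errors $O_k(\rho^s)$ and pieces in
$\cS^s$ or $\cS(t^sH)$, together with \eqref{eq-vanish}. We conclude by
\eqref{eq-back}, which now holds for weights of order $s$.
\end{proof}

\section{The Obstruction to Higher Regularity}\label{sec-obstruction}

By Lemma \ref{lem-trace}, the elements of $C_*^{s-\m}$ are locally the boundary
values of the elements of $\cS^{s-\m}$. By Lemma \ref{lem-prod} and
\eqref{eq-back}, this class is independent of the graph coordinates and stable
under smooth cutoffs.

\begin{proof}[Proof of Theorem \ref{thm-obstruction}]
We work in a box $G$ as in Section \ref{sec-decomp}, with $\m+4\kappa<s$ on
$\bar G$. If $N$ is not prescribed, we take the integer part of $\m$ at the origin.

(i) Put $Y=\tilde u-v_*$ and $z=t^{-N}z_0\in\cS^{s-N}$, and let $wt^{\m}$ be the
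term of level $0$ in \eqref{eq-local}. Then $w$ and $z$ are continuous on $\bar G$,
and
$$Y-wt^{\m}-zt^NE_0\in\cA_1^s+\cP_{N+1}\subset\cO^{\m+\kappa}.$$
In Case I, $z=0$ and $\cP_{N+1}$ is omitted. It follows that $Y\in\cO^{\m-3\kappa}$
and $tD'Y\in\cO^{\m+\kappa}$. By \eqref{eq-E} and $1+\gamma E_0=t^\gamma$, we have
$(\theta-N)Y=(\gamma w+z)t^{\m}$ modulo $\cO^{\m+\kappa}$. Modulo the same space,
$\theta$ acts on $(\gamma w+z)t^{\m}$ as multiplication by $\m$. Hence, for
$M\ge k+1$,
\begin{equation}\label{eq-QM}
Q_MY-\pi_M\Pi_k(\gamma w+z)t^{\m}\in\cO^{\m+\kappa},
\qquad\pi_M=\prod_{l=k+1}^{M-1}(\m-l)\ne0.
\end{equation}

In the coordinates $(x',t)$, the line $y+\tau\nu(y)$ is a $C^{k+1,\alpha}$ curve
with $dt/d\tau=1$ at $\tau=0$. Differentiate $u$ along it $k+1$ times. The
functions $v_*$ and $u-\tilde u$ contribute $O(\tau^{s-k-1})$. The derivatives of
$Y$ other than $\partial_t^{k+1}Y$ contribute $O(\tau^{\m+\kappa-k-1})$. So the
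limit $\psi$ exists and equals $\Pi_k(\gamma w+z)$ at $t=0$. Since
$t^{-N}w_0-w\to0$, this proves \eqref{eq-psi}, which is preserved by patching.
Moreover, \eqref{eq-QM} gives
\begin{equation}\label{eq-lim}
\lim_{t\to0}t^{-\m}Q_M\tilde u=\pi_M\psi.
\end{equation}

For the rest of the proof we take $h=1$, {\it also in Case II}. By Lemma
\ref{lem-tan} and Theorem \ref{thm-key}(ii), there are $M\ge k+1$ and
$w_*\in\cS^{s-\m}$ such that
$$Q_M\tilde u-w_*t^{\m}\in\cA_1^s.$$
By \eqref{eq-lim}, $\psi$ is the boundary value of $w_*/\pi_M\in\cS^{s-\m}$. Thus
$\psi\in C_*^{s-\m}$.

(ii) Suppose $\psi(y)\ne0$ and let $g(\tau)=u(y+\tau\nu(y))$. For small $\tau$,
$|g^{(k)}(2\tau)-g^{(k)}(\tau)|\ge C^{-1}\tau^{\m(y)-k}$. Since $\m(y)-k<\alpha$,
$u$ is not $C^{k,\alpha}$ near $y$.

Conversely, let $\psi=0$. Then $w_*\in t\cS^{s-\m-1}$ by Lemma \ref{lem-int}(iii),
so $\tilde u\in\hA_1^s$. By \eqref{eq-L} and Lemma \ref{lem-hat}, $\tilde L$ acts
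as $P_0$ on $\hA_i^s/\hA_{i+1}^s$. This action is zero for $i=0$ and bijective for
$i\ge1$. Since $\tilde L\tilde u\in\cS^s=\hA_{k+1}^s$, induction on $i$ gives
$\tilde u\in\hA_{k+1}^s=\cS^s$. Hence $u\in C^{k,\alpha}$.

(iii) By linearity and a partition of unity, we may assume that $\psi$ is supported
in the interior of the base of $G$. By Lemma \ref{lem-trace}, $\psi$ is the boundary
value of some $w\in\cS^{s-\m}$, which we may take to vanish near the sides. Solve
$Q_{k+1}U_0=wt^{\m}$ with zero Cauchy data on the top. Since $wt^{\m}\in\cO^\kappa$,
Lemma \ref{lem-int}(i) gives $U_0\in\cS^\kappa\subset\cO^0$. Thus $U_0\in\hA_0^s$
and $\tilde LU_0\in\hA_1^s$.

By the bijectivity just used and \eqref{eq-top}, there are $U_i\in\hA_i^s$ such
that $U=U_0+\dots+U_k$ satisfies $\tilde LU\in\cS^s$. The $U_i$ are obtained from
$U_0$ by differential operators, so they vanish near the sides. For large $M$, we
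have $Q_MU-\pi_Mwt^{\m}\in\cA_1^s$. By \eqref{eq-lim} applied to $U$, the limit in
(i) for $U$ equals $\psi$. Finally, we cut $U$ off near the top and extend it by
zero. By Lemma \ref{lem-reg}(i), the resulting bounded function $u$ satisfies
$Lu\in C^{k,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
For $k\ge N+1$, let $\psi_k$ be the function in Theorem \ref{thm-obstruction}.
Integration along the normal gives $\psi_{k+1}=(\m-k-1)\psi_k$. So
$\phi=\psi_k/\Pi_k$ does not depend on $k$, and it is smooth by Theorem
\ref{thm-obstruction}(i).

We work in $G$ with $t=\rho$ and $|\gamma|<1$ on $\bar G$; no regularization is
needed. Redefine $\cP_i$ as the span of $t^la$ and $t^lE_ja$, with $l\ge i$,
$j\le l-N$, and $a\in C^\infty(\bar G)$. Then \eqref{eq-min} and \eqref{eq-res}
remain valid, and $P_0$ is invertible on $\cP_l/\cP_{l+1}$ for $l>N$. Starting from
$U_N=\phi(x')t^NE_0$, we find $U_l=\sum_{j\le l-N}t^la_{lj}E_j$, with smooth
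$a_{lj}$, such that
$$L(U_N+\dots+U_l)\in C^\infty(\bar G)+\cP_{l+1}\subset C^l(\bar G).$$

We sum by Borel's method, as in \cite[Theorem 5.4]{HX2}. Let
$\eta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Note that
$E_j\in\cO^{\epsilon-1}$ for some $\epsilon>0$. For $l>N$, we can therefore choose
$\epsilon_l$ so small that
$$|\eta(t/\epsilon_l)t^la_{lj}E_j|_{C^{l-1}}\le4^{-l},\qquad
|\eta(t/\epsilon_l)t^{l-N-j}a_{lj}|_{C^{l-N-j-1}}\le4^{-l},$$
the second bound being imposed for $j<l-N$. Then
$$U=U_N+\sum_{l>N}\eta(t/\epsilon_l)U_l=\sum_{j\ge0}z_jt^{N+j}E_j,$$
where the $z_j$ are smooth, $z_0=\phi$ at $t=0$, and the series converges as
stated. Since $U-(U_N+\dots+U_l)\in C^l(\bar G)$ for all $l\ge N$, the function
$LU$ is smooth on $\bar G$.

As $\cP_{N+1}\subset\cO^{\m+\epsilon}$ for small $\epsilon>0$, the computation
leading to \eqref{eq-QM} shows that $U$ has the same limits $\psi_k=\Pi_k\phi$ as
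$u$. By Theorem \ref{thm-obstruction}(ii), $u-U$ is smooth. A partition of unity
gives the decomposition in $\Omega_r$, with $z_0=\phi$ on $\Gamma_r$. The last
assertion follows from Theorem \ref{thm-obstruction}(ii) as well.
\end{proof}

\section{Appendix A: Weighted Classes of Functions}\label{sec-app}

The lemmas in this section do not involve the equation.

\begin{lemma}\label{lem-int}
Let $\omega$ be a weight of order $q$, and let $w\in C^\infty(G)$.

{\rm(i)} We have $w\in\cS(\omega)$ if and only if $Q_Mw\in\cO(\omega)$ for some
$M\ge1$. In this case, for all $i\ge0$,
\begin{equation}\label{eq-Taylor}
|D^iw(x',t)|\le C_i+C_i\int_t^\delta\omega(x',\tau)\tau^{-i-1}d\tau,
\end{equation}
and $|D^iw|\le C_it^{-i}\omega$ for $i>q$. If $q<0$, then $\cS(\omega)=\cO(\omega)$.
If $q>0$, then $\cS(\omega)\subset\cO(t^{-q}\omega)$.

{\rm(ii)} If $\theta w\in\cO(\omega)$, $w\to0$ as $t\to0$, and
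$\int_0^t\omega\,d\tau/\tau\le C\omega$, then $w\in\cO(\omega)$.

{\rm(iii)} Let $\sigma$ be positive and H\"older continuous on $\bar G$. Then every
$w\in\cS^\sigma$ is continuous on $\bar G$. If $w=0$ at $t=0$, then
$w\in t\cS^{\sigma-1}$.
\end{lemma}

\begin{proof}
(i) If $w\in\cS(\omega)$, then $Q_Mw\in\cO(\omega)$ for large $M$. Conversely,
$Q_Mw\in\cO(\omega)$ gives $|\partial_t^MD^iw|\le C_it^{-M-i}\omega$. Taylor's
formula in $t$, centered at $t=\delta$, yields \eqref{eq-Taylor}. By the definition
of order, the right-hand side of \eqref{eq-Taylor} is at most
$$C_it^{-q}\omega(x',t)\Big(1+\int_t^\delta\tau^{q-i-1}d\tau\Big).$$
The last factor is $O(t^{q-i})$ if $i>q$, and $O(t^{-i})$ if $q>0$. All assertions
follow.

(ii) Integration from $0$ gives $|w|\le C\omega$, and (i) gives $w\in\cS(\omega)$.
Interpolation on cubes in $G$ of side comparable to $t$ bounds the intermediate
derivatives.

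(iii) By \eqref{eq-Taylor}, $t^i|D^iw|\le C_it^\epsilon$ for all $i\ge1$ and some
$\epsilon>0$. So $w$ is continuous on $\bar G$. Suppose $w=0$ at $t=0$, and put
$Y=(\theta-1)\cdots(\theta-M)w$ with $M$ large. Then $Y\to0$ as $t\to0$, and
$\theta Y=Q_{M+1}w\in\cO^\sigma$. By (ii), $Y\in\cO^\sigma$. Hence
$Q_M(w/t)=Y/t\in\cO^{\sigma-1}$, and (i) applies.
\end{proof}

\begin{lemma}\label{lem-prod}
Let $0\le\epsilon<\alpha$, and let $\omega$ have order $s-\epsilon$. Then
$$\cS^s\cS(\omega)\subset\cS(\omega),\qquad
\cS^{s-p}\cS(\omega)\subset\cS(t^{\epsilon-p}\omega)\quad\text{for integers }p\ge1.$$
Moreover, $\cS^s$ is closed under smooth composition, and $t^a\in\cO^a$ for
$a\in\cS^s$.
\end{lemma}

\begin{proof}
Let $a\in\cS^{s-p}$ with $p\ge0$, and let $w\in\cS(\omega)$. Since
$s\notin\mathbb Z$, \eqref{eq-Taylor} gives $|D^ia|\le C_i(1+t^{s-p-i})$. If
$M=i+l$ is large, then $l$ or $i$ is large. In the first case,
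$$|D^ia\,D^lw|\le C(1+t^{s-p})t^{-M}\omega.$$
In the second case, we use $w\in\cO(t^{\epsilon-s}\omega)$ and get
$|D^ia\,D^lw|\le Ct^{\epsilon-p-M}\omega$. Both inclusions follow.

For $a\in\cS^s$, we have $t^i|D^ia|\le C_it^{\min\{i,s\}}$. A product of such
factors with $M$ derivatives in total is $O(t^{\min\{M,s\}})$. Also,
$t^iD^i(a\log t)$ is bounded for $i\ge1$. The chain rule gives the last two
assertions.
\end{proof}

\begin{lemma}\label{lem-trace}
Let $\sigma$ be H\"older continuous near $\bar G$, with $0<\sigma<k+1$. The
boundary value of any $w\in\cS^\sigma$ satisfies \eqref{eq-Zyg}. Conversely, any
$\psi$ satisfying \eqref{eq-Zyg} on a neighborhood of the base of $G$ is the
boundary value of some $w\in\cS^\sigma$.
\end{lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of degree $k$ of $w$ at $(y',\tau)$, and let
$|x'-y'|\le\tau$. Denote by $\sigma_0$ the minimum of $\sigma$ on the segment from
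$(y',\tau)$ to $(x',0)$. The integral form of the remainder gives
$$|(w-T)(x',0)|\le C\tau^{k+1}\int_0^1\xi^k(\xi\tau)^{\sigma_0-k-1}d\xi
\le C\tau^{\sigma_0}\le C\tau^{\sigma(y',0)}.$$

For the converse, take a Whitney partition $\{\chi_B\}$ of the half space, as in
Lemma \ref{lem-reg}. Let $p_B(x')$ be a polynomial given by \eqref{eq-Zyg} on the
projection of $4B$, and put $w=\sum\chi_Bp_B$. If $B'$ meets $B$, then
$p_{B'}-p_B=O(t^\sigma)$ on a ball of radius comparable to $t$. Hence
$|D^i(p_{B'}-p_B)|\le C_it^{\sigma-i}$ on $B$. It follows that
$|D^iw|\le C_it^{\sigma-i}$ for $i>k$, and that $|w(x',t)-\psi(x')|\le Ct^\sigma$.
\end{proof}

\end{document}
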